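\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\DA}{{\boldsymbol{D}}_{\boldsymbol{A}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
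\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limiting Absorption, Analytic Capacity, and the Witten Index]{A Universal Limiting Absorption Principle at Zero Energy for Massless Dirac Operators on Surfaces, Analytic Capacity, and the Witten Index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a limiting absorption principle at zero energy for the massless Dirac operator $H_0$ of an arbitrary complete conformal metric $w^2|dz|^2$ on an arbitrary domain $\Omega\subseteq\bbC$. Nothing is assumed about curvature, volume growth, or the structure of the ends. The limit does not depend on $w$: its entries are the Szeg\H{o} and Garabedian kernels of $\Omega$. In particular, the density of states of $H_0$ at zero energy is a constant multiple of the Carath\'eodory metric.

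This is used to compute the Witten index of
\[
\DA=\frac{d}{d\tau}+H_0+b(\tau)V,\qquad b(-\infty)=0,\quad b(\infty)=1,
\]
for smooth, compactly supported Hermitian potentials $V$ on every complete surface $M=X\setminus\Lambda$ of finite genus, with a spin structure induced from the closed surface $X$. If $\Lambda$ has positive analytic capacity, the index exists for every $V$, is conformally invariant, and is given by a regularized determinant. It is then not quantized, and on a plane domain its term linear in $V$ is
\[
\frac{1}{2\pi^2}\int_\Omega c_\Omega\, w \tr_{\bbC^2}(V)\,dA,
\]
with $c_\Omega$ the Carath\'eodory density. If $\Lambda$ has zero analytic capacity, then, in the absence of zero modes, the index exists and equals a spectral flow on $X$. Thus integrality of the Witten index is equivalent to removability of $\Lambda$ in the sense of Painlev\'e.
\end{abstract}

\maketitle

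{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Our aim is to compute the Witten index of $d/d\tau+A(\tau)$ when the operators $A(\tau)$ are massless Dirac operators on a noncompact surface whose geometry at infinity is arbitrary.

The starting point is the work of Carey, Gesztesy, Levitina, Nichols, Sukochev, and Zanin \cite{CGLNSZ21}. They proved that this index exists for decaying perturbations of the massless Dirac operator on $\bbR^n$, $n\geq2$, and that it is the mean of the one-sided limits of a spectral shift function at zero. They left open its computation in terms of the potential. Their proof requires control of the resolvent at zero energy, which they obtain from the explicit Green's function of $\bbR^n$. On a general complete manifold there is no model operator at infinity, and the spectrum near zero is out of reach of such methods. We show that in dimension two the resolvent nevertheless has a limit at zero energy, and that this limit is a classical object of function theory.

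To describe the setting, let $\Omega\subseteq\bbC$ be a connected open set and let $0<w\in C^\infty(\Omega)$ be such that $g=w^2|dz|^2$ is complete. By conformal covariance, the Dirac operator $D_g$ of $(\Omega,g)$ is unitarily equivalent to
\begin{equation}\label{1.1}
H_0=w^{-1}D\ \text{ in }\ \cH=[L^2(\Omega;w\,dA)]^2,\qquad
D=\begin{pmatrix}0&-2i\partial\\-2i\dbar&0\end{pmatrix},
\end{equation}
where $dA$ is Lebesgue measure. Let $V$ be a smooth, compactly supported Hermitian matrix function. As in \cite{CGLNSZ21}, let $b\in C^\infty(\bbR)$ be real-valued with all derivatives bounded, $b'\in L^1(\bbR)$, $b(-\infty)=0$, and $b(\infty)=1$. Introduce
\begin{equation}\label{1.2}
\DA=\frac{d}{d\tau}+A(\tau)\ \text{ in }\ L^2(\bbR;\cH),\qquad A(\tau)=H_0+b(\tau)V,
\end{equation}
with domain $W^{1,2}(\bbR;\cH)\cap L^2(\bbR;\dom(H_0))$. Its semigroup regularized Witten index is
\begin{equation}\label{1.3}
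W_s(\DA)=\lim_{t\to\infty}\tr\big(e^{-t\DA^*\DA}-e^{-t\DA\DA^*}\big),
\end{equation}
provided the limit exists. On the function theoretic side we need the Carath\'eodory density
\begin{equation}\label{1.4}
c_\Omega(a)=\sup\{|F'(a)|\,|\,F\in H^\infty(\Omega),\ \|F\|_\infty\leq1\},\quad a\in\Omega.
\end{equation}

Section \ref{s2} collects background material. Section \ref{s3} contains two estimates for $(D-im)^{-1}$ in the plane which hold uniformly for all absorption coefficients $m\geq0$.

In Section \ref{s4} we prove the limiting absorption principle (Theorem \ref{t4.3}). For every $\Omega$ and every complete $w$, the limit
\begin{equation}\label{1.5}
\Gamma_\Omega=\lim_{y\downarrow0}(H_0-iy)^{-1}w^{-1}
\end{equation}
exists in norm between compactly supported cutoffs. It is independent of $w$, and its integral kernel is
\begin{equation}\label{1.6}
\Gamma_\Omega(z,a)=i\begin{pmatrix}S(z,a)&L(z,a)\\[1mm] \ol{L(z,a)}&\ol{S(z,a)}\end{pmatrix},
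\qquad 2\pi S(a,a)=c_\Omega(a),
\end{equation}
where $S$ and $L$ are the Szeg\H{o} and Garabedian kernels of $\Omega$. One consequence (Corollary \ref{c6.3}) is a universal long-time law for the spinor heat kernel,
\begin{equation}\label{1.7}
\lim_{t\to\infty}t^{1/2}\tr_{\bbC^2}\big(e^{-tD_g^2}(a,a)\big)=\pi^{-3/2}\,\frac{c_\Omega(a)}{w(a)},\quad a\in\Omega.
\end{equation}

Section \ref{s5} extends the limiting absorption principle to $H_0+V$ on surfaces of finite genus, which we describe as follows.

\begin{hypothesis}\label{h1.1}
Let $(X,g_0)$ be a closed connected Riemannian spin surface with Dirac operator $D$. Let $\Lambda\neq\emptyset$ be a compact subset of an open coordinate disc $\bbD\subset X$ on which $g_0=|dz|^2$, and suppose that $M=X\setminus\Lambda$ is connected. Let $0<w\in C^\infty(M)$ be such that $w^2g_0$ is complete, and put $H_0=w^{-1}D$ in the space $\cH$ of spinors on $M$ that are square integrable with respect to $w\,dv_{g_0}$. Finally, let $V$ be a smooth Hermitian endomorphism with compact support in $M$, and abbreviate $U=wV$.
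\end{hypothesis}

Every connected, complete, noncompact oriented surface of finite genus is isometric to such an $(M,w^2g_0)$ (see Remark \ref{r2.4}). The set $\Lambda$ may, for instance, be a Cantor set.

Section \ref{s6} passes from the resolvent at zero energy to the Witten index. Section \ref{s7} then gives the principal result of this paper, in which $\gamma(\Lambda)$ denotes the analytic capacity of $\Lambda\subset\bbD$.

\begin{theorem}\label{t1.2}
Assume Hypothesis \ref{h1.1}.\\[1mm]
$(i)$ Suppose $\gamma(\Lambda)>0$. Then $G=\lim_{y\downarrow0}(H_0-iy)^{-1}w^{-1}$ exists in norm between compactly supported cutoffs and is independent of $w$. The operator $\DA$ is not Fredholm, $W_s(\DA)$ exists for every $V$, and
\begin{equation}\label{1.8}
\pi W_s(\DA)=\tr(U\Im G)-\tr\big(U(\Re G)U\Im G\big)+\Im\ln{\det}_3(I+UG).
\end{equation}
Here ${\det}_3(I+sUG)\neq0$ for all $s\in\bbR$, and the logarithm is continued from the value $0$ at $s=0$. There exist $V$ for which $W_s(\DA)$ is irrational. If $M=\Omega$ is a plane domain, then in the representation \eqref{1.1} one has $G=\Gamma_\Omega$ and
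\begin{equation}\label{1.9}
\tr(U\Im G)=\frac1{2\pi}\int_\Omega c_\Omega\tr_{\bbC^2}(U)\,dA.
\end{equation}
$(ii)$ Suppose $\gamma(\Lambda)=0$, and suppose that $D$ and $D+U$ are invertible on $X$. Then $W_s(\DA)$ exists and equals a spectral flow on the closed surface $X$,
\begin{equation}\label{1.10}
W_s(\DA)=\sfl\big(\{D+sU\}_{s\in[0,1]}\big).
\end{equation}
In both cases $W_s(\DA)$ depends on $w$ and $V$ only through $U=wV$.
\end{theorem}

The alternative in Theorem \ref{t1.2} has a geometric description. By Tolsa's theorem \cite{To03}, $\gamma(\Lambda)>0$ if and only if $\Lambda$ carries a nonzero measure of linear growth and finite Menger curvature. If $\Lambda$ has finite length, then by David's theorem \cite{Da98} case $(ii)$ occurs precisely when $\Lambda$ is purely unrectifiable. Thus removing the four-corner Cantor set from the sphere leads to an integer index for every complete conformal metric, while removing any compact subset of a line with positive length leads to an index that varies analytically with the coupling constant.

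We add some comments on earlier work. The relation between the Witten index and the spectral shift function was developed in \cite{Pu08}, \cite{GLMST11}, \cite{CLPS22}, and most recently in \cite{FK26}. We use the trace formula of these papers for finite $t$; our concern is the limit $t\to\infty$. Formula \eqref{1.8} is a two-dimensional counterpart of the value $(2\pi)^{-1}\int V$ found on the line in \cite{CGLPSZ16}. Integer-valued indices for Dirac operators that are non-parabolic at infinity were constructed by Carron \cite{Ca01}. The closest precedent for \eqref{1.6} that we know of is due to Guillarmou, Moroianu, and Park \cite{GMP14}, who related zero-energy scattering on asymptotically hyperbolic manifolds with smooth conformal boundary to the Calder\'on projector. On the function theoretic side, the identity $2\pi S(a,a)=c_\Omega(a)$ for smooth domains is Garabedian's \cite{Ga49}, and the kernels $S$ and $L$ of an arbitrary domain were constructed by exhaustion in \cite{Su73}, \cite{Sm74}.

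Two devices in our proof are borrowed. Squaring a spinor to obtain a one-form underlies Garabedian's duality argument and the study of Ising fermions (see \cite{CS12}). The reduction of a Dirac equation with a variable mass to a Vekua equation was recently used in \cite{GV26} to exclude zero modes. What we add is that completeness of the metric, with no further hypothesis, forces the resolvent to solve Ahlfors' extremal problem \cite{Ah47}.

The limits of our results are as follows. We treat only compactly supported potentials, and in case $(ii)$ we exclude zero modes. (If $D$ is invertible, as it is on the sphere, this omits a discrete set of coupling constants.) In both respects \cite{CGLNSZ21} covers more on $\bbR^n$. The argument for arbitrary $w$ is two-dimensional. For $n\geq3$ we prove \eqref{1.10} only under a growth condition on $w$ (Theorem \ref{t7.2}), which does include $\bbR^n$.

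\section{Some Background on Dirac Operators and Analytic Capacity}\label{s2}

We begin with a framework that covers all cases considered in this paper.

\begin{hypothesis}\label{h2.1}
Let $(M,g_0)$ be a connected Riemannian manifold without boundary, of dimension $n\geq2$ and with volume element $dv_0$. Let $D$ be a formally self-adjoint first-order differential operator with smooth coefficients on a Hermitian bundle over $M$, such that $D^2$ has principal symbol $|\xi|^2_{g_0}$. Let $0<w\in C^\infty(M)$ be such that $g=w^2g_0$ is complete.
\end{hypothesis}

Closed manifolds are allowed. The spaces $L^2(K)$, $L^2_c$ (compact support), and $L^2_{\loc}$, as well as the scalar product $(\dott,\dott)$, refer to $dv_0$, while $\cH=L^2(M;w\,dv_0)$. Scalar products are linear in the second argument, and $\cB_p$ denotes the Schatten classes. For $T\colon L^2_c\to L^2_{\loc}$ we write $\|T\|_K=\|1_KT1_K\|_{\cB(L^2(K))}$. Convergence in $\|\dott\|_K$ for every compact $K\subseteq M$ is called \emph{local convergence}.

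Let $B_R$ be the $g$-ball of radius $R$ about a fixed point. By completeness there are compactly supported Lipschitz functions $\chi_R$ with
\begin{equation}\label{2.1}
1_{B_R}\leq\chi_R\leq1_{B_{2R}},\qquad|d\chi_R|_{g_0}\leq w/R.
\end{equation}
The operator $H_0=w^{-1}D$ is self-adjoint in $\cH$ on its maximal domain \cite{Ch73}. If $D$ is the spin Dirac operator of $g_0$, the map $\psi\mapsto w^{(1-n)/2}\psi$ is a unitary equivalence of $H_0$ with the Dirac operator of $g$ \cite{Hi74}. In particular, $g_0$ may be replaced by any conformal metric on $M$, with $w$ and $U=wV$ rescaled accordingly. We will also use weak unique continuation \cite[Ch.~8]{BW93}: if $U$ is smooth, a solution of $(D+U)\psi=0$ on a connected open set that vanishes on a nonempty open subset vanishes identically.

For compact $K\subseteq M$, let $\cP_K$ be the real vector space of operators $B=U+Q$, where $U$ is a smooth Hermitian endomorphism supported in the interior $K^\circ$, and $Q$ is a self-adjoint finite-rank operator in $L^2(K)$ with range in $C_0^\infty(K^\circ)$. For $B\in\cP_K$ and $y>0$ put
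\begin{equation}\label{2.2}
H_B=H_0+w^{-1}B,\qquad G_B(y)=(H_B-iy)^{-1}w^{-1},\qquad G(y)=G_0(y).
\end{equation}
For $f\in L^2_c$, the section $\psi=G_B(y)f$ is the unique solution in $\cH$ of the equation $(D+B-iyw)\psi=f$, and
\begin{equation}\label{2.3}
\Im(f,\psi)=y\int_Mw|\psi|^2\,dv_0.
\end{equation}

\begin{definition}\label{d2.2}
We call $B$ regular if $G_B(y)$ converges locally as $y\downarrow0$. The limit is denoted by $G_B$, and $G=G_0$.
\end{definition}

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1} and suppose that $0$ is regular. Then $B\in\cP_K$ is regular if and only if $I+GB$ is invertible in $L^2(K)$, and in this case $G_B=(I+GB)^{-1}G$. If $B$ runs through a closed line segment of regular elements, then $\|G_B(y)\|_{K'}$ is bounded uniformly in $B$ and $y\in(0,1]$, for each compact $K'$.
\end{lemma}

\begin{proof}
Let $K'\supseteq K$ be compact. Since $B=1_KB1_K$, invertibility of $I+GB$ in $L^2(K)$ and in $L^2(K')$ are equivalent. By the resolvent identity, $I+G(y)B$ and $I-G_B(y)B$ are inverse to each other in $L^2(K')$, and $G_B(y)=(I+G(y)B)^{-1}G(y)$. Letting $y\downarrow0$ gives the equivalence and the uniform bound for small $y$. For the remaining $y$ one uses $\|(H_B-iy)^{-1}\|\leq1/y$.
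\end{proof}

Next, let $\Omega\subseteq\bbC$ be a domain. If $F\in H^\infty(\Omega)$ is nonconstant and $F-F(a)$ vanishes to order $k$ at $a$, then $(F(z)-F(a))(z-a)^{1-k}$ is bounded and has nonzero derivative at $a$. Hence either $c_\Omega\equiv0$ or $c_\Omega>0$ everywhere. In the latter case there is exactly one $F_a\in H^\infty(\Omega)$ with $\|F_a\|_\infty\leq1$ and $F_a'(a)=c_\Omega(a)$, the \emph{Ahlfors function} (see \cite{Fi69} for uniqueness). If $\Omega=\bbC\setminus\Lambda$ with $\Lambda$ compact, then $c_\Omega\equiv0$ if and only if $\gamma(\Lambda)=0$.

\begin{remark}\label{r2.4}
An open Riemann surface $M$ of finite genus embeds conformally in a closed Riemann surface $X$ of the same genus \cite{Bo28}. The complement in $X$ of a compact connected subsurface of $M$ carrying all the genus is a finite union of discs, and this union lies in a single disc. Hence Hypothesis \ref{h1.1} restricts only the spin structure of $M$, which is required to extend to $X$. \hfill$\diamond$
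\end{remark}

\section{Planar Dirac Operators with Absorption}\label{s3}

In this section $D$ is the operator in \eqref{1.1}, acting on all of $\bbC$. Its fundamental solution is
\begin{equation}\label{3.1}
R_0f=\Big(\frac{i}{2\pi z}*f_2,\ \frac{i}{2\pi\bar z}*f_1\Big),\quad f=(f_1,f_2)\in L^2_c,
\end{equation}
and $1_KR_01_K$ is bounded and self-adjoint for compact $K$. Let $\cM$ be the set of bounded, measurable, compactly supported functions $m\geq0$ on $\bbC$. For $m\in\cM$ define
\begin{equation}\label{3.2}
R_m=R_0+iR_0m^{1/2}\big(I-im^{1/2}R_0m^{1/2}\big)^{-1}m^{1/2}R_0.
\end{equation}
Then $\psi=R_mf$ is the unique solution of $\psi=R_0(f+im\psi)$. By Liouville's theorem, it is also the unique solution in $W^{1,2}_{\loc}$ of $(D-im)\psi=f$ that tends to zero at infinity. In components this equation reads
\begin{equation}\label{3.3}
2\dbar\psi_1=if_2-m\psi_2,\qquad2\partial\psi_2=if_1-m\psi_1.
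\end{equation}
Uniqueness gives $R_m-R_{m'}=iR_m(m-m')R_{m'}$. Put $\sigma_3\psi=(\psi_1,-\psi_2)$ and $\cC\psi=(\ol{\psi_2},\ol{\psi_1})$. Both maps anticommute with $R_0$, so \eqref{3.2} implies
\begin{equation}\label{3.4}
R_m^*=-\sigma_3R_m\sigma_3,\qquad\cC R_m\cC=-R_m.
\end{equation}

\begin{lemma}\label{l3.1}
Let $m\in\cM$, $f\in L^2_c$, and $\psi=R_mf$. Then
\begin{equation}\label{3.5}
\int m|\psi|^2\,dA=\Im(f,\psi),\qquad\psi_1^2=\frac1{\pi z}*\big(if_2\psi_1-m\psi_1\psi_2\big).
\end{equation}
For every compact $K\subset\bbC$, with $|K|$ its area,
\begin{equation}\label{3.6}
\|R_m\|_K\leq C_K:=4(|K|/\pi)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
With $h=f+im\psi$, the number $(h,\psi)=(h,R_0h)$ is real. This is the first identity. By \eqref{3.3},
\[
\dbar(\psi_1^2)=if_2\psi_1-m\psi_1\psi_2,\qquad\partial(\psi_2^2)=if_1\psi_2-m\psi_1\psi_2.
\]
Liouville's theorem now gives the second identity and its analog for $\psi_2^2$. If $\supp f\subseteq K$, the $L^1$-norms of the two right-hand sides add up to at most
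\[
\|f\|\,\|\psi\|_{L^2(K)}+\int m|\psi|^2\,dA\leq2\|f\|\,\|\psi\|_{L^2(K)}.
\]
Since $\int_K(\pi|z-\zeta|)^{-1}dA(z)\leq2(|K|/\pi)^{1/2}$ for every $\zeta$, one obtains $\|\psi\|^2_{L^2(K)}\leq C_K\|f\|\,\|\psi\|_{L^2(K)}$.
\end{proof}

\begin{lemma}\label{l3.2}
Suppose that $m\in\cM$ vanishes on an open set $O$. Then on $O\times O$ the integral kernel of $R_m$ has the form
\begin{equation}\label{3.7}
i\begin{pmatrix}S(z,a)&L(z,a)\\[1mm]\ol{L(z,a)}&\ol{S(z,a)}\end{pmatrix},
\end{equation}
where\\[1mm]
$(i)$ $S(z,a)=\ol{S(a,z)}$ is holomorphic in $z$;\\[1mm]
$(ii)$ $L(z,a)=-L(a,z)$, and $L(z,a)-[2\pi(z-a)]^{-1}$ is holomorphic in $(z,a)$;\\[1mm]
$(iii)$ $|S(z,a)|\leq|L(z,a)|$ for $z\neq a$.
\end{lemma}

\begin{proof}
For $a\in O$ let $e_a(z)=((z-a)^{-1},0)$, and define functions $u,v$ on $\bbC\setminus\{a\}$ by $(u,\bar v)=e_a+R_m(ime_a)$. Since $R_m=R_0+iR_mmR_0$, the second column of the kernel of $R_m$ at $(\dott,a)$ is $i(2\pi)^{-1}(u,\bar v)$. We therefore set $L(\dott,a)=u/(2\pi)$ and $S(\dott,a)=v/(2\pi)$. By \eqref{3.3}, the functions $u-(z-a)^{-1}$ and $v$ are holomorphic in $O$, and
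\begin{equation}\label{3.8}
2\dbar u=-m\bar v,\qquad2\dbar v=-m\bar u\quad\text{on }\bbC\setminus\{a\}.
\end{equation}
The second relation in \eqref{3.4} gives the first column of \eqref{3.7}, and the first relation gives the symmetries in $(i)$ and $(ii)$.

For $(iii)$ we use the similarity principle \cite{Ve62}. Let $|\omega|=1$ and $\phi=u+\omega v$. By \eqref{3.8}, $2\dbar\phi=-m\omega\bar\phi$. Put $q=m\omega\bar\phi/(2\phi)$ where $\phi\neq0$, and $q=0$ elsewhere. Then $q$ is bounded with compact support, so $p=(\pi z)^{-1}*q$ is bounded and continuous, and it is holomorphic near $a$. The function $e^p\phi$ is holomorphic on $\bbC\setminus\{a\}$, has a simple pole at $a$, and tends to zero at infinity. Hence
\[
\phi(z)=\frac{e^{p(a)-p(z)}}{z-a}.
\]
Thus $u$ and $v$ are continuous on $\bbC\setminus\{a\}$, and $u+\omega v$ has no zero for any $|\omega|=1$. Consequently $|u|\neq|v|$ everywhere on the connected set $\bbC\setminus\{a\}$. Since $|u|>|v|$ near $a$, assertion $(iii)$ follows.
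\end{proof}

\section{A Limiting Absorption Principle at Zero Energy on Plane Domains}\label{s4}

We now specialize Hypothesis \ref{h2.1} as follows.

\begin{hypothesis}\label{h4.1}
Let $M=\Omega\subseteq\bbC$ be a domain, $g_0=|dz|^2$, and $D$ as in \eqref{1.1}. Let $0<w\in C^\infty(\Omega)$ be such that $w^2|dz|^2$ is complete.
\end{hypothesis}

Fix compact sets $K_j\subset K_{j+1}^\circ$ with union $\Omega$.

\begin{lemma}\label{l4.2}
Assume Hypothesis \ref{h4.1}. Then $\|G(y)\|_K\leq C_K$ for all $y>0$ and all compact $K\subset\Omega$. Every sequence $y\downarrow0$ has a subsequence along which $G(y)$ converges locally. Each such limit is also the local limit of a sequence $R_{m_j}$, where $m_j\in\cM$ vanishes on $K_j$.
\end{lemma}

\begin{proof}
We first record a compactness property. Suppose that the operators $T_j$ satisfy $\|T_j\|_K\leq C_K$ for all compact $K\subset\Omega$, $T_j^*=-\sigma_3T_j\sigma_3$, and $(D-i\mu_j)T_j=I$ on $\Omega$, where the functions $\mu_j$ are locally bounded, uniformly in $j$. By interior elliptic regularity and Rellich's theorem, the operators $1_KT_j1_K$ and their adjoints map the unit ball into a fixed compact subset of $L^2(K)$. So for each $\varepsilon>0$ there is a finite-rank projection $P$ in $L^2(K)$ with $\|T_j-PT_jP\|_K<\varepsilon$ for all $j$. A diagonal argument yields a locally convergent subsequence.

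Fix $y>0$ and apply this to $T_j=R_{yw1_{K_j}}$. Let $T$ be a subsequential limit, $f\in L^2_c$, and $\psi=Tf$. Then $(D-iyw)\psi=f$, and $\psi\in\cH$ by \eqref{3.5}, \eqref{3.6}, and Fatou's lemma. Hence $\psi=G(y)f$, and so
\begin{equation}\label{4.1}
R_{yw1_{K_j}}\to G(y)\ \text{ locally as }j\to\infty.
\end{equation}
In particular, $G(y)$ inherits \eqref{3.4} and \eqref{3.6}, and the compactness property applies to $G(y)$ as $y\downarrow0$.

Let $\Gamma$ be a subsequential limit, and fix $j$. Choose $y$ such that $\|G(y)-\Gamma\|_{K_j}<1/j$ and $yC_{K_j}^2\max_{K_j}w<1/j$. Then choose $\ell>j$ such that $m=yw1_{K_\ell}$ satisfies $\|R_m-G(y)\|_{K_j}<1/j$, and put $m_j=yw1_{K_\ell\setminus K_j}$. Since $R_m-R_{m_j}=iR_m\,yw1_{K_j}R_{m_j}$, the bound \eqref{3.6} gives $\|R_{m_j}-\Gamma\|_{K_j}<3/j$.
\end{proof}

The principal result of this section reads as follows.

\begin{theorem}\label{t4.3}
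Assume Hypothesis \ref{h4.1}. Then $G(y)=(H_0-iy)^{-1}w^{-1}$ converges locally, as $y\downarrow0$, to an operator $\Gamma_\Omega$ that is independent of $w$. Its kernel has the form \eqref{3.7} with properties $(i)$--$(iii)$ on $\Omega\times\Omega$, and it is determined by
\begin{equation}\label{4.2}
2\pi S(a,a)=c_\Omega(a),\qquad
L(z,a)=\begin{cases}S(z,a)/F_a(z)&\text{if }c_\Omega>0,\\ [2\pi(z-a)]^{-1}&\text{if }c_\Omega\equiv0.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $\Gamma$ be any subsequential limit, and let $m_j$ be as in Lemma \ref{l4.2}. The kernels of $R_{m_j}-R_0$ are harmonic on $K_j^\circ\times K_j^\circ$ and converge as distributions, hence locally uniformly. Thus $\Gamma$ has a kernel of the form \eqref{3.7} with properties $(i)$--$(iii)$ on $\Omega\times\Omega$. We write $S$, $\bar S$, $L$ also for the integral operators with these kernels. Then $\Im\Gamma=\operatorname{diag}(S,\bar S)$, and this operator is nonnegative by \eqref{2.3}.

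A kernel with property $(i)$ on a domain is determined by its diagonal. It therefore suffices to prove \eqref{4.2}, since then all subsequential limits, for all $w$, coincide.

\smallskip
\emph{Step 1: the upper bound.} By $(iii)$, the meromorphic function $S(\dott,a)/L(\dott,a)$ is bounded by one, hence holomorphic in $\Omega$. Its derivative at $a$ equals $2\pi S(a,a)$. Thus $2\pi S(a,a)\leq c_\Omega(a)$.

\smallskip
\emph{Step 2: the lower bound.} Let $F\in H^\infty(\Omega)$, $\varphi\in L^2_c(\Omega)$, $f=(0,\varphi)$, and $\psi=G(y)f$. Equation \eqref{3.3} holds on $\Omega$ with $m=yw$, so
\[
0=\int_\Omega\dbar\big(\chi_RF\psi_1^2\big)\,dA
=\int_\Omega F\psi_1^2\,\dbar\chi_R\,dA+\int_\Omega\chi_RF\big(i\varphi\psi_1-yw\psi_1\psi_2\big)\,dA.
\]
By \eqref{2.1}, the first term on the right is at most $R^{-1}\|F\|_\infty\|\psi\|_\cH^2$ in modulus. Letting $R\to\infty$ and using \eqref{2.3}, one obtains
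\[
\Big|\int_\Omega F\varphi\psi_1\,dA\Big|\leq\|F\|_\infty\int_\Omega yw|\psi_1\psi_2|\,dA\leq\frac12\|F\|_\infty\Im(f,\psi).
\]
Along our subsequence, $\psi_1\to iL\varphi$ in $L^2_{\loc}$ and $\Im(f,\psi)\to(\varphi,\bar S\varphi)$. Since $L$ is antisymmetric, we arrive at
\begin{equation}\label{4.3}
|\beta_F(\varphi,\varphi)|\leq\|F\|_\infty\,(\varphi,\bar S\varphi),\quad\varphi\in L^2_c(\Omega),
\end{equation}
where $\beta_F$ is the symmetric bilinear form
\begin{equation}\label{4.4}
\beta_F(\varphi,\varphi')=\iint\big(F(z)-F(\zeta)\big)L(z,\zeta)\,\varphi(z)\varphi'(\zeta)\,dA(z)\,dA(\zeta).
\end{equation}
The kernel in \eqref{4.4} is continuous, with value $F'(a)/(2\pi)$ at $(a,a)$. Letting $\varphi$ run through an approximate identity at $a$ gives $|F'(a)|\leq2\pi\|F\|_\infty S(a,a)$. Together with Step~1 this proves $2\pi S(a,a)=c_\Omega(a)$.

\smallskip
\emph{Step 3: the kernel $L$.} If $c_\Omega>0$, the function in Step~1 is extremal in \eqref{1.4}, so it equals $F_a$.

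Suppose $c_\Omega\equiv0$, so that $S=0$. Let $\varphi$ be the normalized characteristic function of a closed disc $\Delta\subset\Omega$ centered at $a$, and put $f=(0,\varphi)$, $\psi^j=R_{m_j}f$, $\psi=\Gamma f$. By \eqref{3.5}, $\int m_j|\psi^j|^2\,dA\to\Im(f,\Gamma f)=0$. The second identity in \eqref{3.5} therefore passes to the limit in $L^1_{\loc}(\Omega)$ and gives $\psi_1^2=(\pi z)^{-1}*(i\varphi\psi_1)$ on $\Omega$. On $\Omega\setminus\Delta$ one has $\psi_1=iL(\dott,a)$ by the mean value property. Thus $L(\dott,a)^2$ extends holomorphically to $\bbC\setminus\{a\}$ and vanishes at infinity. By antisymmetry the regular part of $L(\dott,a)$ vanishes at $a$, so the principal part of $L(\dott,a)^2$ is $[2\pi(z-a)]^{-2}$. Liouville's theorem and the connectedness of $\Omega$ now give $L(z,a)=[2\pi(z-a)]^{-1}$.
\end{proof}

The next lemma plays the role of Rellich's uniqueness theorem.

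\begin{lemma}\label{l4.4}
Assume Hypothesis \ref{h4.1}. Suppose that $f\in L^2_c(\Omega)$ satisfies $\Im(f,\Gamma_\Omega f)=0$, and let $F\in H^\infty(\Omega)$. Then $\Gamma_\Omega f$ vanishes on the open set $\{z\in\Omega\,|\,|F(z)|>\max_{\supp f}|F|\}$.
\end{lemma}

\begin{proof}
Since $\Im\Gamma_\Omega\geq0$, one has $Sf_1=0$ and $\bar Sf_2=0$. Apply \eqref{4.3} to $\varphi+rf_2$, $r\in\bbR$, with $F^k$ in place of $F$. The right-hand side is independent of $r$, while the left-hand side is the modulus of a polynomial in $r$. Hence $\beta_{F^k}(\varphi,f_2)=0$ for all $\varphi$. For $z$ in the stated set this means
\[
(Lf_2)(z)=\int\Big(\frac{F(\zeta)}{F(z)}\Big)^kL(z,\zeta)f_2(\zeta)\,dA(\zeta),\quad k\in\bbN.
\]
Letting $k\to\infty$ gives $(\Gamma_\Omega f)_1(z)=i(Lf_2)(z)=0$. By \eqref{3.4}, $\cC f$ satisfies the same hypothesis as $f$, and the same argument applied to $\cC f$ gives $(\Gamma_\Omega f)_2(z)=0$.
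\end{proof}

\begin{remark}\label{r4.5}
$(i)$ For smoothly bounded $\Omega$, the relations \eqref{4.2} characterize the classical Szeg\H{o} and Garabedian kernels \cite{Ga49}. For the unit disc, $S(z,a)=[2\pi(1-z\bar a)]^{-1}$ and $L(z,a)=[2\pi(z-a)]^{-1}$. Thus all complete metrics conformal to the disc have, in the representation \eqref{1.1}, the same zero-energy Green's function as the hyperbolic plane.\\[1mm]
$(ii)$ The choice of spin structure matters. On the flat cylinder $\bbC\setminus\{0\}$ one has $c_\Omega\equiv0$. However, for the spin structure that does not extend to the sphere, the Dirac operator contains a one-dimensional massless Dirac operator as a direct summand, and so has positive density of states at zero. \hfill$\diamond$
\end{remark}

\section{Interacting Dirac Operators on Surfaces of Finite Genus}\label{s5}

\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h1.1}.\\[1mm]
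$(i)$ If $\gamma(\Lambda)>0$, then $U$ is regular and $G_U$ is independent of $w$. Moreover, $\Im G\neq0$.\\[1mm]
$(ii)$ If $\gamma(\Lambda)=0$ and $D+U$ is invertible on $X$, then $U$ is regular and $G_U$ is the restriction of $(D+U)^{-1}$ to $M$.
\end{theorem}

\begin{proof}
On $\bbD$ we identify $D$ with the operator in \eqref{1.1}. The set $\Omega=\bbC\setminus\Lambda$ is a domain because $M$ is connected. Choose a real $\chi\in C_0^\infty(\bbD)$ with $\chi=1$ near $\Lambda$ and $\supp\chi\cap\supp U=\emptyset$. We call a solution $\psi$ of $(D+U)\psi=f\in L^2_c(M)$ \emph{outgoing} if
\begin{equation}\label{5.1}
\chi\psi=\Gamma_\Omega h,\quad\text{where } h=\chi f+[D,\chi]\psi\in L^2_c(\Omega).
\end{equation}
This notion does not involve $w$.

\smallskip
\emph{Step 1: outgoing solutions are unique.} Suppose first that $\gamma(\Lambda)=0$. Then $\Gamma_\Omega=R_0$, so the outgoing solutions are exactly the restrictions to $M$ of the solutions on $X$. Uniqueness follows from the invertibility of $D+U$.

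Now suppose $\gamma(\Lambda)>0$. We claim that an outgoing solution $\psi$ vanishes on a nonempty open subset of $\{\chi=1\}\cap M$ whenever
\begin{equation}\label{5.2}
\chi f=0\quad\text{and}\quad\Im(f,\psi)=0.
\end{equation}
The function $\eta=1-\chi^2$ has compact support in $M$. Integration by parts gives
\[
2i\Im(f,\psi)=(f,\eta\psi)-(\psi,\eta f)=(\psi,[D,\eta]\psi)=-2(\chi\psi,h).
\]
Hence $(h,\Gamma_\Omega h)=0$. Let $F\in H^\infty(\Omega)$ be nonconstant. It is holomorphic at infinity, so by the maximum principle $\sup_{\{\chi\neq1\}}|F|<\|F\|_\infty$. The set where $|F|$ exceeds this supremum is nonempty, open, and contained in $\{\chi=1\}$. By Lemma \ref{l4.4}, $\psi=\Gamma_\Omega h$ vanishes there, which proves the claim. If $f=0$, unique continuation gives $\psi=0$.

\smallskip
\emph{Step 2: convergence.} Choose $0<\tilde w\in C^\infty(\Omega)$ equal to $w$ on $\Omega\cap\supp\chi$ and equal to $1$ near infinity. Then $\tilde w^2|dz|^2$ is complete. Denote by $\widetilde G(y)$ the corresponding operator \eqref{2.2} on $\Omega$.

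Let $K\subset M$ be compact with $K\supseteq\supp(1-\chi)$. Let $y_j\to0$ with $y_j>0$, let $f_j\to f$ weakly in $L^2(K)$, and put $\psi_j=G_U(y_j)f_j$. Since $\chi\psi_j$ is square integrable with respect to $\tilde w\,dA$,
\begin{equation}\label{5.3}
\chi\psi_j=\widetilde G(y_j)\big(\chi f_j+[D,\chi]\psi_j\big).
\end{equation}
By \eqref{5.3}, Lemma \ref{l4.2}, and elliptic regularity, the $W^{1,2}$-norm of $\psi_j$ on any relatively compact open subset of $M$ is bounded by a constant times $\|f_j\|+\|\psi_j\|_{L^2(K)}$.

Suppose that $\|\psi_j\|_{L^2(K)}\to\infty$ along a subsequence. Then a further subsequence of $\psi_j/\|\psi_j\|_{L^2(K)}$ converges in $L^2_{\loc}$ to a nonzero solution of $(D+U)\psi=0$. This solution is outgoing by \eqref{5.3} and Theorem \ref{t4.3}, contradicting Step~1.

Hence the sequence $\psi_j$ is precompact in $L^2_{\loc}$, and each of its limit points is an outgoing solution with source $f$. By Step~1 there is only one such solution, which we denote by $G_Uf$, and
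\[
G_U(y_j)f_j\to G_Uf\ \text{ in }L^2_{\loc}.
\]
The operator $G_U$ is bounded from $L^2(K)$ to $W^{1,2}_{\loc}$, so also $G_Uf_j\to G_Uf$ in $L^2_{\loc}$. Since $y_j$ and the weakly convergent sequence $f_j$ were arbitrary, $\|G_U(y)-G_U\|_K\to0$.

\smallskip
\emph{Step 3: $\Im G\neq0$ in case $(i)$.} Take $U=0$. Let $\Delta\subset\bbD\setminus\supp\chi$ be a small closed disc, and let $f$ be supported in $\Delta$ with $\int f\,dA\neq0$. If $\Im(f,Gf)=0$, then \eqref{5.2} holds, and unique continuation in the connected set $M\setminus\Delta$ shows that $\psi=Gf$ is supported in $\Delta$. But then $\int f\,dA=\int D\psi\,dA=0$, a contradiction.
\end{proof}

\section{The Witten Index: General Facts}\label{s6}

Throughout this section we assume Hypothesis \ref{h2.1}. We fix a compact set $K$ and a smooth Hermitian endomorphism $U=wV$ supported in $K^\circ$, and define $\DA$ by \eqref{1.2}. For $B_0,B_1\in\cP_K$ and $t>0$ put
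\begin{equation}\label{6.1}
\Theta_t(B_0,B_1)=\Big(\frac t\pi\Big)^{1/2}\int_0^1\tr_\cH\Big(w^{-1}(B_1-B_0)\,e^{-tH_{(1-s)B_0+sB_1}^2}\Big)\,ds.
\end{equation}

We rely on two known results. The first is the principal trace formula.

\begin{theorem}[{\cite{CLPS22}; see also \cite[Theorem~1.1 and (1.13)]{FK26}}]\label{t6.1}
Let $H_0$ be self-adjoint and $V$ bounded and self-adjoint in a Hilbert space, with $V(H_0+i)^{-p}\in\cB_1$ for some $p\in\bbN$. Suppose that, for every $j\in\bbN$, the operator $V$ preserves $\dom(H_0^j)$ and $(I+H_0^2)^{-j/2}\ad_{H_0^2}^j(V)$ is bounded. Then the difference of semigroups below is trace class, and
\[
\tr\big(e^{-t\DA^*\DA}-e^{-t\DA\DA^*}\big)=\Big(\frac t\pi\Big)^{1/2}\int_0^1\tr\big(Ve^{-t(H_0+sV)^2}\big)\,ds,\quad t>0.
\]
\end{theorem}

In our situation $H_0^2$ has scalar principal symbol, so the iterated commutator $\ad^j_{H_0^2}(V)$ is a compactly supported differential operator of order at most $j$. By interior elliptic regularity the hypotheses hold with $p=n+1$. Consequently,
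\begin{equation}\label{6.2}
W_s(\DA)=\lim_{t\to\infty}\Theta_t(0,U)
\end{equation}
whenever the limit exists.

The second result is Loomis' converse of Fatou's theorem \cite{Lo43}. Let $\mu\geq0$ be a measure on $\bbR$ with $\int(1+\lambda^2)^{-1}d\mu<\infty$. If its Poisson integral has a finite limit $\ell$ at $0$ along the imaginary axis, then $\mu([-r,r])/(2r)\to\ell$ as $r\downarrow0$. After an integration by parts this yields
\begin{equation}\label{6.3}
\lim_{y\downarrow0}\frac1\pi\int\frac{y\,d\mu(\lambda)}{\lambda^2+y^2}=\ell
\quad\Longrightarrow\quad
\lim_{t\to\infty}\Big(\frac t\pi\Big)^{1/2}\int e^{-t\lambda^2}d\mu(\lambda)=\ell.
\end{equation}

\begin{lemma}\label{l6.2}
Let $B\in\cP_K$ be regular. Then
\begin{equation}\label{6.4}
(t/\pi)^{1/2}\,1_Ke^{-tH_B^2}w^{-1}1_K\to\pi^{-1}1_K(\Im G_B)1_K\quad\text{as }t\to\infty,
\end{equation}
both in $\cB_1(L^2(K))$ and in the sense of uniform convergence of integral kernels. The trace norms are bounded uniformly for $t\geq1$ and for $B$ in a closed line segment of regular elements.
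\end{lemma}

\begin{proof}
Weak convergence follows from \eqref{6.3}, applied to the spectral measure of $H_B$ in the vector $w^{-1}f$, $f\in L^2(K)$, and from polarization.

Let $\chi\in C_0^\infty(M)$ equal $1$ on $K$, and let $K'$ be a compact neighborhood of $\supp\chi$. For $y=t^{-1/2}\leq1$ and $j\geq0$,
\[
t^{1/2}\lambda^{2j}e^{-t\lambda^2}\leq C_j\frac{y}{\lambda^2+y^2},\quad\lambda\in\bbR,
\]
and therefore
\[
\big\|t^{1/4}1_{K'}H_B^je^{-tH_B^2/2}\big\|^2_{\cB(\cH,L^2(K'))}\leq C_j\|G_B(y)\|_{K'}.
\]
The right-hand side is bounded. On a segment it is uniformly bounded, by the argument of Lemma \ref{l2.3} with a point of the segment in place of $0$. Fix an integer $k>1+n/2$. By the interior estimate $\|\chi\psi\|_{W^{k,2}}\leq C\sum_{j\leq k}\|H_B^j\psi\|_{L^2(K')}$, the operators
\[
T_t=(t/\pi)^{1/4}\chi e^{-tH_B^2/2}\colon\cH\to W_0^{k,2}((K')^\circ),\quad t\geq1,
\]
are uniformly bounded. The left-hand side of \eqref{6.4} equals $\iota T_tT_t^*\iota^*$, where the restriction map $\iota\colon W_0^{k,2}((K')^\circ)\to L^2(K)$ is Hilbert--Schmidt. These operators thus lie in a compact subset of $\cB_1$. By Sobolev's embedding theorem their kernels are uniformly bounded and equicontinuous. Weak convergence now implies both stronger forms of convergence.
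\end{proof}

\begin{corollary}\label{c6.3}
Assume Hypothesis \ref{h4.1}. Then \eqref{1.7} holds, locally uniformly in $a$.
\end{corollary}

\begin{proof}
The kernel of $e^{-tD_g^2}$ with respect to the volume element of $g$ is $[w(z)w(a)]^{-1/2}$ times the kernel of $e^{-tH_0^2}w^{-1}$ with respect to $dA$. By Theorem \ref{t4.3}, $\tr_{\bbC^2}((\Im\Gamma_\Omega)(a,a))=c_\Omega(a)/\pi$. Now apply Lemma \ref{l6.2}.
\end{proof}

For the hyperbolic plane, $c_\Omega/w=1/2$. In this case \eqref{1.7} agrees with the value $1/(2\pi^2)$ at $\lambda=0$ of the known spectral density $(2\pi)^{-1}\lambda\coth(\pi\lambda)$.

\begin{proposition}\label{p6.4}
Suppose that $0$ is regular.\\[1mm]
$(i)$ If $sU$ is regular for all $s\in[0,1]$, then $W_s(\DA)$ exists and
\begin{equation}\label{6.5}
W_s(\DA)=\frac1\pi\int_0^1\tr(U\Im G_{sU})\,ds.
\end{equation}
$(ii)$ If $\Im G=0$ and $U$ is regular, then $W_s(\DA)$ exists, is an integer, and depends only on $U$ and $1_KG1_K$.\\[1mm]
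$(iii)$ Suppose that $(M,g_0,D)$ is an open part of a closed connected manifold $X$ on which $D$ and $D+U$ are invertible, and that $G$ is the restriction of $D^{-1}$. Then \eqref{1.10} holds.
\end{proposition}

\begin{proof}
Item $(i)$ follows from \eqref{6.2}, Lemma \ref{l6.2}, and dominated convergence.

$(ii)$ The operator $1_KG1_K$ is compact, being a norm limit of compact operators. Let $P$ run through orthogonal finite-rank projections in $L^2(K)$, with ranges in $C_0^\infty(K^\circ)$, that converge strongly to $1_{K^\circ}$. Then $\|G(U-PUP)\|_K\to0$. By Lemma \ref{l2.3} we can fix $Q=PUP$, in a way that depends only on $U$ and $1_KG1_K$, such that every $B$ on the segment from $Q$ to $U$ is regular. On this segment $G_B=(I+GB)^{-1}G$ is self-adjoint in $L^2(K)$. Lemma \ref{l6.2} therefore gives $\Theta_t(Q,U)\to0$.

Next we show that
\begin{equation}\label{6.6}
\Theta_t(0,U)=\Theta_t(0,Q)+\Theta_t(Q,U).
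\end{equation}
This is the closedness of the spectral flow one-form (cf.\ \cite{Ge93}, \cite{ACS07}). To verify it here, let $\Phi=w^{-1}Q$ and $H=H_0+sV+r\Phi$, and write $e^{-t\lambda^2}=\int\kappa(\theta)e^{i\theta\lambda}d\theta$ with $\kappa$ a Gaussian. The functions $\tr(Ve^{-tH^2})$ and $\tr(\Phi e^{-tH^2})$ are continuous in $(s,r)$, by norm continuity and the factorization through $\iota$ used in Lemma \ref{l6.2}. Since $\Phi$ has finite rank, Duhamel's formula shows that $\partial_r\tr(Ve^{-tH^2})$ and $\partial_s\tr(\Phi e^{-tH^2})$ both equal the continuous function
\[
i\int_\bbR\kappa(\theta)\int_0^\theta\tr\big(Ve^{i\theta'H}\Phi e^{i(\theta-\theta')H}\big)\,d\theta'\,d\theta.
\]
Green's theorem on the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$ yields \eqref{6.6}.

It remains to treat $\Theta_t(0,Q)$, which is a finite-rank computation of Krein's type. Write $Q=TJT^*$, with $T\colon\bbC^d\to L^2(K)$ injective and $J=J^*=J^{-1}$. For $\Im z>0$ the matrix $N(z)=T^*(H_0-z)^{-1}w^{-1}T$ has positive definite imaginary part. Let $\nu=\int_0^1\tr(\Phi E_{H_{sQ}}(\dott))\,ds$, where $E_{H_{sQ}}$ is the spectral measure. Then $\nu$ is a finite real measure, $\Theta_t(0,Q)=(t/\pi)^{1/2}\int e^{-t\lambda^2}d\nu(\lambda)$, and
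\[
\int\frac{d\nu(\lambda)}{\lambda-z}=\int_0^1\tr\big((J+sN(z))^{-1}N(z)\big)\,ds=\tr\ln(J+N(z))-\tr\ln(J).
\]
Here the logarithm is cut along the negative imaginary axis, and all eigenvalues of $J+sN(z)$ are nonzero with arguments in $[0,\pi]$. The Poisson integral of $\nu$ is therefore bounded in modulus by $d$, so adding $d$ times Lebesgue measure to $\nu$ produces a nonnegative measure.

As $y\downarrow0$, the matrix $J+N(iy)$ tends to the Hermitian matrix $J+T^*GT$, which is invertible because $I+GQ$ is. Let $n_-$ denote the number of negative eigenvalues. By \eqref{6.3}, \eqref{6.6}, and \eqref{6.2},
\begin{equation}\label{6.7}
W_s(\DA)=\lim_{t\to\infty}\Theta_t(0,Q)=n_-(J+T^*GT)-n_-(J).
\end{equation}

$(iii)$ Since $D$ and $D+U$ are invertible on $X$, the operator $I+GU$ is invertible in $L^2(K)$, so $U$ is regular. By $(ii)$, the limit in \eqref{6.2} does not change if $(M,w)$ is replaced by $(X,1)$. On $X$, let $\lambda_j(s)$ be the analytic eigenvalue branches of $D+sU$. Then
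\[
\Theta_t(0,U)=\frac12\sum_j\big[\erf\big(t^{1/2}\lambda_j(1)\big)-\erf\big(t^{1/2}\lambda_j(0)\big)\big].
\]
Since $|\lambda_j'|\leq\|U\|_\infty$, Weyl's law allows termwise passage to the limit $t\to\infty$, and the limit is the spectral flow.
\end{proof}

\section{Computation of the Witten Index}\label{s7}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Item $(ii)$ follows from Theorem \ref{t5.1}\,$(ii)$ and Proposition \ref{p6.4}\,$(iii)$.

To prove $(i)$, let $K\subset M$ be a compact neighborhood of $\supp U$, and regard all operators as acting in $L^2(K)$. By Theorem \ref{t5.1}\,$(i)$, $G$ exists and is independent of $w$, and $sU$ is regular for all $s\in\bbR$. Thus $I+sUG$ is invertible by Lemma \ref{l2.3}, and \eqref{6.5} holds. Since $G$ maps $L^2(K)$ into $W^{1,2}_{\loc}$ and $n=2$, one has $G\in\cB_3$. By Lemma \ref{l6.2}, $\Im G\in\cB_1$. Moreover,
\[
UG_{sU}=UG-s(UG)^2+s^2(UG)^3(I+sUG)^{-1},
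\]
and the same identity holds with $G_{sU}^*$ and $G^*$ in place of $G_{sU}$ and $G$. The trace of the last term is $(d/ds)\ln{\det}_3(I+sUG)$. Subtracting the two identities and taking traces gives
\[
\tr(U\Im G_{sU})=\tr(U\Im G)-2s\tr\big(U(\Re G)U\Im G\big)+\frac d{ds}\Im\ln{\det}_3(I+sUG).
\]
Integration over $s\in[0,1]$ yields \eqref{1.8}.

Regularity is unaffected by a conformal change of $g_0$. For a plane domain the computation may therefore be carried out with $g_0=|dz|^2$, and then $G=\Gamma_\Omega$ and \eqref{1.9} follow from Theorem \ref{t4.3}.

By Theorem \ref{t5.1}\,$(i)$, the nonnegative operator $\Im G$ is nonzero. So there is a scalar $U\geq0$ with $\tr(U\Im G)>0$. By \eqref{1.8}, the index associated with $\varepsilon U$ is continuous in $\varepsilon$ and equals $\varepsilon\pi^{-1}\tr(U\Im G)+O(\varepsilon^2)$. Its values thus fill an interval about zero.

Finally, $\Im G\neq0$ implies $0\in\sigma(H_0)$. Choose unit vectors $\psi_j\in\dom(H_0)$ with $H_0\psi_j\to0$, and unit vectors $\varphi_j\in C_0^\infty((-\infty,-j))$ in $L^2(\bbR)$ with $\varphi_j'\to0$. Then $\varphi_j\otimes\psi_j\to0$ weakly and $\DA(\varphi_j\otimes\psi_j)\to0$ in norm, so $\DA$ is not Fredholm.
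\end{proof}

\begin{remark}\label{r7.1}
On a plane domain, \eqref{1.8} and \eqref{1.9} show that the Witten indices of weak potentials determine the Carath\'eodory density. The Euclidean plane has $c_\Omega\equiv0$. This explains why no term proportional to $\int V$ occurs there, in contrast to the line. \hfill$\diamond$
\end{remark}

We conclude with a sufficient condition for \eqref{1.10} that holds in every dimension.

\begin{theorem}\label{t7.2}
Assume Hypothesis \ref{h2.1}, and let $U=wV$ be smooth, Hermitian, and compactly supported in $M$. Suppose that $(M,g_0,D)$ is an open part of a closed connected manifold $X$ on which $D$ and $D+U$ are invertible. If
\begin{equation}\label{7.1}
\int_{B_R}w\,dv_0=o(R)\quad\text{as }R\to\infty,
\end{equation}
then $W_s(\DA)$ exists and \eqref{1.10} holds.
\end{theorem}

\begin{proof}
By Proposition \ref{p6.4}\,$(iii)$ it suffices to show that $G(y)\to D^{-1}$ locally. Let $K\subseteq M$ be compact, let $f_\pm\in L^2(K)$ be unit vectors, and put $\phi_\pm=D^{-1}f_\pm$ and $R=1/y$, with $y$ so small that $K\subset B_R$. Outside a compact neighborhood of $K$, the sections $\phi_\pm$ are bounded uniformly in $f_\pm$. By \eqref{7.1}, the norms $a_\pm=\|1_{B_{2R}}\phi_\pm\|_\cH$ therefore satisfy $ya_\pm^2\to0$, uniformly in $f_\pm$. By \eqref{2.1},
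\[
(H_0\mp iy)\chi_R\phi_\pm=w^{-1}f_\pm+e_\pm,\qquad\|e_\pm\|_\cH\leq2ya_\pm.
\]
The equation with the lower sign gives $\|(H_0+iy)^{-1}w^{-1}f_-\|_\cH\leq3a_-$. The equation with the upper sign then gives
\[
\big|(f_-,G(y)f_+)-(f_-,D^{-1}f_+)\big|=\big|\big((H_0+iy)^{-1}w^{-1}f_-,e_+\big)_\cH\big|\leq6ya_+a_-\to0.\qedhere
\]
\end{proof}

\begin{remark}\label{r7.3}
For $M=\bbR^n\subset X=S^n$ one has $w=(1+|x|^2)/2$ and $w\,dv_0=w^{1-n}d^nx$, so \eqref{7.1} holds for all $n\geq2$. (It fails for $n=1$, where the index is not quantized.) By Lemma \ref{l2.3}, $D+U$ is invertible on $S^n$ precisely when the zero-energy Birman--Schwinger operator does not have the eigenvalue $-1$, that is, when $0$ is a regular point in the sense of \cite{CGLNSZ21}. For smooth, compactly supported $V$ with this property, the Witten index in the Euclidean setting of that paper is thus the spectral flow of $D+swV$, $s\in[0,1]$, on the round sphere. \hfill$\diamond$
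\end{remark}

\begin{thebibliography}{99}

\bibitem{Ah47} L.~V.~Ahlfors, {\it Bounded analytic functions}, Duke Math. J. {\bf 14}, 1--11 (1947).

\bibitem{ACS07} N.~A.~Azamov, A.~L.~Carey, and F.~A.~Sukochev, {\it The spectral shift function and spectral flow}, Comm. Math. Phys. {\bf 276}, 51--91 (2007).

\bibitem{Bo28} S.~Bochner, {\it Fortsetzung Riemannscher Fl\"achen}, Math. Ann. {\bf 98}, 406--421 (1928).

\bibitem{BW93} B.~Boo{\ss}-Bavnbek and K.~P.~Wojciechowski, {\it Elliptic Boundary Problems for Dirac Operators}, Birkh\"auser, Boston, 1993.

\bibitem{CGLNSZ21} A.~Carey, F.~Gesztesy, G.~Levitina, R.~Nichols, F.~Sukochev, and D.~Zanin, {\it The limiting absorption principle for massless Dirac operators, properties of spectral shift functions, and an application to the Witten index of non-Fredholm operators}, arXiv preprint, May 2021.

\bibitem{CGLPSZ16} A.~Carey, F.~Gesztesy, G.~Levitina, D.~Potapov, F.~Sukochev, and D.~Zanin, {\it On index theory for non-Fredholm operators: a $(1+1)$-dimensional example}, Math. Nachr. {\bf 289}, 575--609 (2016).

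\bibitem{CLPS22} A.~Carey, G.~Levitina, D.~Potapov, and F.~Sukochev, {\it The Witten index and the spectral shift function}, Rev. Math. Phys. {\bf 34} (2022).

\bibitem{Ca01} G.~Carron, {\it Th\'eor\`emes de l'indice sur les vari\'et\'es non-compactes}, J. Reine Angew. Math. {\bf 541}, 81--115 (2001).

\bibitem{CS12} D.~Chelkak and S.~Smirnov, {\it Universality in the 2D Ising model and conformal invariance of fermionic observables}, Invent. Math. {\bf 189}, 515--580 (2012).

\bibitem{Ch73} P.~R.~Chernoff, {\it Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. {\bf 12}, 401--414 (1973).

\bibitem{Da98} G.~David, {\it Unrectifiable $1$-sets have vanishing analytic capacity}, Rev. Mat. Iberoamericana {\bf 14}, 369--479 (1998).

\bibitem{Fi69} S.~D.~Fisher, {\it On Schwarz's lemma and inner functions}, Trans. Amer. Math. Soc. {\bf 138}, 229--240 (1969).

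\bibitem{FK26} O.~F\"urst and J.~Kevo, {\it Trace, Witten index, and generalized spectral flow for Robbin--Salamon-type operators with unbounded perturbations}, arXiv:2612.13868.

\bibitem{Ga49} P.~R.~Garabedian, {\it Schwarz's lemma and the Szeg\H{o} kernel function}, Trans. Amer. Math. Soc. {\bf 67}, 1--35 (1949).

\bibitem{GLMST11} F.~Gesztesy, Y.~Latushkin, K.~A.~Makarov, F.~Sukochev, and Y.~Tomilov, {\it The index formula and the spectral shift function for relatively trace class perturbations}, Adv. Math. {\bf 227}, 319--420 (2011).

\bibitem{Ge93} E.~Getzler, {\it The odd Chern character in cyclic homology and spectral flow}, Topology {\bf 32}, 489--507 (1993).

\bibitem{GV26} D.~Gontier and H.~Van Den Bosch, {\it The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials}, arXiv:2610.36240.

\bibitem{GMP14} C.~Guillarmou, S.~Moroianu, and J.~Park, {\it Bergman and Calder\'on projectors for Dirac operators}, J. Geom. Anal. {\bf 24}, 298--336 (2014).

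\bibitem{Hi74} N.~Hitchin, {\it Harmonic spinors}, Adv. Math. {\bf 14}, 1--55 (1974).

\bibitem{Lo43} L.~H.~Loomis, {\it The converse of the Fatou theorem for positive harmonic functions}, Trans. Amer. Math. Soc. {\bf 53}, 239--250 (1943).

\bibitem{Pu08} A.~Pushnitski, {\it The spectral flow, the Fredholm index, and the spectral shift function}, in {\it Spectral Theory of Differential Operators}, Amer. Math. Soc. Transl. Ser.~2, Vol.~225, 2008, pp.~141--155.

\bibitem{Sm74} E.~P.~Smith, {\it The Garabedian function of an arbitrary compact set}, Pacific J. Math. {\bf 51}, 289--300 (1974).

\bibitem{Su73} N.~Suita, {\it On a metric induced by analytic capacity}, K\=odai Math. Sem. Rep. {\bf 25}, 215--218 (1973).

\bibitem{To03} X.~Tolsa, {\it Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. {\bf 190}, 105--149 (2003).

\bibitem{Ve62} I.~N.~Vekua, {\it Generalized Analytic Functions}, Pergamon Press, Oxford, 1962.

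\end{thebibliography}

\end{document}
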